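\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amssymb,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\def\eps{\varepsilon} \def\alp{\alpha} \def\gam{\gamma} \def\sig{\sigma}
\def\Z{{\mathbb Z}} \def\R{{\mathbb R}} \def\Q{{\mathbb Q}} \def\C{{\mathbb C}}
\def\bq{{\bf q}} \def\Tr{{\rm Tr}} \def\cN{{\mathcal N}} \def\cO{{\mathcal O}} \def\cV{{\mathcal V}}
\def\gp{{\mathfrak p}} \def\ga{{\mathfrak a}}

\begin{document}
\title{\sc Simultaneous multiplicative real and $p$-adic approximation in every degree, with the optimal power of the logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf R\'esum\'e.} Bugeaud et de Mathan ont \'etabli, avec un gain logarithmique, une forme forte de la conjecture d'Einsiedler et Kleinbock lorsque l'un des deux nombres est quadratique et que l'autre n'en est pas un conjugu\'e. Nous \'etendons leurs deux th\'eor\`emes aux corps de nombres de degr\'e quelconque, avec le m\^eme gain, et nous montrons que l'exposant du logarithme est optimal.

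{\bf Abstract.} Bugeaud and de Mathan established a strong form of the Einsiedler--Kleinbock conjecture, with a logarithmic gain, when one of the two numbers is quadratic and the other is not one of its conjugates. We extend both of their theorems to number fields of arbitrary degree, with the same gain, and we show that the exponent of the logarithm is best possible.

\medskip
{\bf Keywords} Littlewood conjecture. Peck's theorem. Inhomogeneous approximation. Successive minima. Hausdorff dimension.

\section{Introduction}

Fix a prime $p$, and let $|\cdot|_p$ be the usual absolute value on $\Q_p$. The letter $H$ always stands for the height of the integer vector under consideration, that is, the largest absolute value of its coordinates. Einsiedler and Kleinbock \cite{EK} conjectured that
$$
\inf_{qr\ne0}\,|q|\,|q\alp-r|\,|q\beta-r|_p=0 \eqno\hbox{(EK)}
$$
for all $(\alp,\beta)\ne(0,0)$ in $\R\times\Q_p$. The case $\beta=0$ amounts to the $p$-adic Littlewood conjecture of de Mathan and Teuli\'e \cite{dMT}. The stronger property
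$$
\inf_{qr\ne0}\,H\,|q\alp-r|\,|q\beta-r|_p=0 \eqno\hbox{(EK+)}
$$
fails if $\alp$ and $\beta$ are roots of the same irreducible quadratic polynomial \cite{BaBu}. Bugeaud and de Mathan \cite{BdM1} showed that there is no other obstruction when one of the two numbers is quadratic. Their two theorems assert that, if one of $\alp$, $\beta$ is quadratic and the other is not a root of its minimal polynomial, then
$$
\liminf_{H\to+\infty}\,H\log H\,|q\alp-r|\,|q\beta-r|_p<+\infty. \eqno\hbox{(1.1)}
$$
We prove that this is the case $n=1$ of a result valid for number fields of any degree $n+1$, and that $\log H$ cannot be replaced by a higher power of $\log H$.

In higher degree, logarithmic gains go back to Peck \cite{Pe}. His method was carried over to $p$-adic and mixed problems in \cite{Teu,dMT}, and was recently refined in \cite{BdM2,DFH}. These arguments are homogeneous: they start from a {\sl rational} point at which the relevant linear forms vanish, and they multiply it by a unit supplied by the box principle. For arbitrary linear forms there is no such point. When $n=1$, this difficulty is overcome in \cite{BdM1} by one-dimensional inhomogeneous approximation, in particular by a theorem of Khintchine. That theorem has no analogue for the maximum norm in dimension $n\ge2$, because of singular vectors. We shall see, however, that for the {\sl product} of $n$ forms only a covolume matters.

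Let $K$ be a number field of degree $n+1\ge2$, with a given basis $\theta_0=1,\theta_1,\ldots,\theta_n$, and let $\theta_0^*,\ldots,\theta_n^*$ be the dual basis with respect to the trace. We associate with them the norm forms
$$
\cN=N_{K/\Q}(X_0\theta_0+\cdots+X_n\theta_n),\qquad \cN^*=N_{K/\Q}(X_0\theta_0^*+\cdots+X_n\theta_n^*),
$$
which have rational coefficients. We write $\bq=(q_0,\ldots,q_n)$. Unless otherwise stated, the constants implied by $\ll$, $\gg$, $\asymp$ and $O$ may depend on $p$, on the basis and on the linear forms.

\begin{Theorem}
Let $1,\beta_1,\ldots,\beta_n$ be a basis of a number field $K\subset\Q_p$. Let $L_1,\ldots,L_n$ be linearly independent real linear forms in $X_0,\ldots,X_n$, and let $z\ne0$ be a common zero of these forms in $\R^{n+1}$.

{\rm(i)} If $\cN^*(z)\ne0$, then infinitely many $\bq$ in $\Z^{n+1}$ satisfy
$$
\max_{1\le i\le n}|q_0\beta_i-q_i|_p\ll H^{-1-1/n},\qquad \prod_{i=1}^n|L_i(\bq)|\ll{H^n\over\log H}\cdot
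$$

{\rm(ii)} If $\cN(z)\ne0$, then infinitely many $\bq$ in $\Z^{n+1}$ satisfy
$$
|q_0+q_1\beta_1+\cdots+q_n\beta_n|_p\ll H^{-n-1},\qquad \prod_{i=1}^n|L_i(\bq)|\ll{H^n\over\log H}\cdot
$$
\end{Theorem}

In particular, for all real numbers $\alp_1,\ldots,\alp_n$ with $\cN^*(1,\alp_1,\ldots,\alp_n)\ne0$, we have
$$
\liminf_{H\to+\infty}\,H\log H\,\prod_{i=1}^n|q_0\alp_i-q_i|\,\max_{1\le i\le n}|q_0\beta_i-q_i|_p^n<+\infty. \eqno\hbox{(1.2)}
$$
When $n=1$, the polynomial $\cN^*(1,X)$ is a constant multiple of the minimal polynomial of $\beta_1$, and (1.2) is exactly Theorem 1.1 of \cite{BdM1}.

Assertion (ii) contains a second extension of that theorem. Let $\beta\in\Q_p$ be algebraic of degree $n+1$, and let $\alp_1,\ldots,\alp_n$ be distinct real numbers, none of which is a root of the minimal polynomial of $\beta$. Then, as $P$ runs through the integer polynomials of degree at most $n$,
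$$
\liminf_{H(P)\to+\infty}\,H(P)\log H(P)\,|P(\alp_1)\cdots P(\alp_n)|\,|P(\beta)|_p<+\infty.
$$
Indeed, for the basis $1,\beta,\ldots,\beta^n$ and the forms $P\mapsto P(\alp_i)$, we may take for $z$ the coefficient vector of $(X-\alp_1)\cdots(X-\alp_n)$.

The roles of the two places can be exchanged. Leopoldt's conjecture, which appears in one of the two alternative hypotheses below, is recalled in Section 3.

\begin{Theorem}
Let $1,\alp_1,\ldots,\alp_n$ be a basis of a number field $K\subset\R$. Let $L_1,\ldots,L_n$ be linearly independent linear forms in $X_0,\ldots,X_n$ over $\Q_p$, and let $z\ne0$ be a common zero of these forms in $\Q_p^{n+1}$. Assume that

{\rm(a)} $L_1,\ldots,L_{n-1}$ have a common zero in $\Q^{n+1}\setminus\{0\}$, or

{\rm(b)} Leopoldt's conjecture holds for $K$ and $p$.

\noindent Then we have the following.

{\rm(i)} If $\cN^*(z)\ne0$, then for every large $X$ there is $\bq$ in $\Z^{n+1}$, whose height $H\le X$ tends to infinity with $X$, such that
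$$
\max_{1\le i\le n}|q_0\alp_i-q_i|\ll H^{-1/n},\qquad \prod_{i=1}^n|L_i(\bq)|_p\ll{1\over\log X}\cdot
$$

{\rm(ii)} If $\cN(z)\ne0$, then the same holds with the first inequality replaced by
$$
|q_0+q_1\alp_1+\cdots+q_n\alp_n|\ll H^{-n}.
$$
\end{Theorem}

The forms $L_i=\beta_iX_0-X_i$ always satisfy (a), with the zero $(0,\ldots,0,1)$. Thus, {\sl unconditionally}, for all $\beta_1,\ldots,\beta_n$ in $\Q_p$ with $\cN^*(1,\beta_1,\ldots,\beta_n)\ne0$, we have
$$
\liminf_{H\to+\infty}\,H\log H\,\max_{1\le i\le n}|q_0\alp_i-q_i|^n\,\prod_{i=1}^n|q_0\beta_i-q_i|_p<+\infty. \eqno\hbox{(1.3)}
$$
For $n=1$ this is Theorem 1.2 of \cite{BdM1}. For $n\ge2$, the homogeneous method of \cite{dMT,DFH} gives (1.3) with $(\log H)^{(n-1)/d}$ in place of $\log H$, where $d$ is the unit rank of $K$. The new case of (1.3) is therefore that of totally real fields, where $d=n$. For the rational forms $X_0,\ldots,X_{n-1}$, assertion (i) is covered by Theorem 1.2 of \cite{BdM2}.

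In every degree, the exponent $1$ of the logarithm in Theorems 1.1 and 1.2 is optimal.

\begin{Theorem}
Consider one of the four assertions of Theorems 1.1 and 1.2. Fix the basis of $K$, a value for the constant implied in the first inequality, and $\eta>0$. For almost all systems $(L_1,\ldots,L_n)$, the solutions $\bq$ of that inequality with sufficiently large height satisfy
$$
\prod_{i=1}^n|L_i(\bq)|\ge{H^n\over(\log H)^{1+\eta}},\qquad\hbox{respectively}\qquad\prod_{i=1}^n|L_i(\bq)|_p\ge{1\over(\log H)^{1+\eta}}\cdot
$$
\end{Theorem}

This simple statement concerns only the best approximations to the algebraic point. It leaves open the possibility that other pairs $(q,r)$ always improve the power of the logarithm in (1.1). Our last theorem rules this out, for every quadratic number. Call $\alp\in\R$ badly approximable if $H|q\alp-r|\gg1$, and $\beta\in\Q_p$ badly approximable if $H^2|q\beta-r|_p\gg1$, for all nonzero integer pairs $(q,r)$. Quadratic numbers have this property, by Liouville's inequality.

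\begin{Theorem}
If $\beta\in\Q_p$ is badly approximable, then the set of real numbers $\alp$ such that
$$
\lim_{H\to+\infty}\,H(\log H)^{1+1/\log\log\log H}\,|q\alp-r|\,|q\beta-r|_p=+\infty \eqno\hbox{\rm(1.4)}
$$
has Hausdorff dimension $1$. If $\alp\in\R$ is badly approximable, then the set of $\beta\in\Z_p$ satisfying {\rm(1.4)} has Hausdorff dimension $1$.
\end{Theorem}

Several questions remain. We do not settle (EK), and we do not decide whether the left-hand side of (1.1) can be positive. Nor do we know whether Theorem 1.2 holds for arbitrary forms without (a) or (b), or whether, for $n\ge2$, the condition on $\cN^*$ is needed in (1.2) and (1.3).

\section{Proof of Theorem 1.1}

\subsection{A rounding argument.}

This subsection also serves for Theorem 1.2. The field $k$ is either $\R$ or $\Q_p$, and $|\cdot|$ denotes its absolute value as well as the maximum norm on $k^d$. A subset $D$ of $k$ is called a {\sl $\delta$-net} if it contains $0$ and if every $t\in k$ with $|t|\le1$ is within distance $\delta$ of an element of $D$.

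Successive minima were applied to products of inhomogeneous linear forms by Siegel and Davenport \cite{Da}, and rounding one coordinate at a time is the idea of Babai's nearest plane algorithm \cite{Ba}. We need a nonlinear variant. It is essential that no relation is assumed between the sizes of the $\delta_j$, so a single linearization would not be enough.

\begin{Lemma}
Let $d\ge1$ and $B\ge1$. There exist $\eps\in(0,1)$ and $C\ge1$, depending only on $d$ and $B$, with the following property. Let $M$ be a $d\times d$ matrix over $k$, with entries of absolute value at most $B$ and with $|\det M|\ge1/B$. Let $0<\rho\le1$, and let $F=(F_1,\ldots,F_d)$ be a map from the ball $|x|\le\rho$ of $k^d$ to $k^d$ such that
$$
|F(0)|\le\eps\rho,\qquad|F(x)-F(x')-M(x-x')|\le\eps|x-x'| \eqno\hbox{\rm(2.1)}
$$
on this ball. For $1\le j\le d$, let $D_j$ be a $\delta_j$-net. Then there exist $x$ in $D_1\times\cdots\times D_d$, with $|x|\le\rho$, and a permutation $\pi$ such that
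$$
|F_{\pi(j)}(x)|\le C\delta_j,\qquad1\le j\le d.
$$
\end{Lemma}

\begin{proof}
We order the variables so that $\delta_1\le\cdots\le\delta_d$. Expanding $\det M$ along the last column, we find a minor of order $d-1$ in the first $d-1$ columns with absolute value at least $|\det M|/(dB)$. We repeat this argument and permute the rows, together with the $F_i$. We may thus assume that, for each $j$, the upper left $j\times j$ block $M_j$ of $M$ has an inverse of operator norm at most $c_1=c_1(d,B)$. Put
$$
c_2=dB+1,\qquad c_3=1+2c_1c_2,\qquad c_4=2c_1+dc_3,\qquad\eps=1/c_4.
$$
The map $F$ is $c_2$-Lipschitz. We use the following fact.

\smallskip
$(*)$ {\sl If $|F_1(x)|,\ldots,|F_j(x)|\le e$ and $|x|+2c_1e\le\rho$, then we can make $F_1,\ldots,F_j$ vanish by changing each of the first $j$ coordinates of $x$ by at most $2c_1e$, and leaving the others unchanged.}
\smallskip

\noindent Indeed, by (2.1), the map
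$$
h\longmapsto h-M_j^{-1}(F_1,\ldots,F_j)\bigl(x+(h,0)\bigr)
$$
is $\frac12$-Lipschitz on the ball $|h|\le2c_1e$ of $k^j$, and its value at $0$ has norm at most $c_1e$. So it maps this ball to itself and has a fixed point.

Let $s$ be the number of indices $j$ with $\delta_j\le\eps\rho$. We construct points $x^{(s)},\ldots,x^{(0)}$ such that $F_1,\ldots,F_j$ vanish at $x^{(j)}$ and such that, for $i>j$, the $i$-th coordinate of $x^{(j)}$ lies in $D_i$. Applying $(*)$ to the origin gives $x^{(s)}$, with $|x^{(s)}|\le2c_1\eps\rho$; if $s=0$, we take the origin itself. Given $x^{(j)}$ with $j\ge1$, we move its $j$-th coordinate by at most $\delta_j$ to an element of $D_j$. At the new point, $F_1,\ldots,F_{j-1}$ have absolute value at most $c_2\delta_j$. If $j\ge2$, we make them vanish again by $(*)$. This defines $x^{(j-1)}$, and
$$
|x^{(j-1)}-x^{(j)}|\le c_3\delta_j.
$$
All the points and balls involved lie within distance $c_4\eps\rho=\rho$ of the origin, so that each step is legitimate.

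Take $x=x^{(0)}$. For $j\le s$, we have
$$
|F_j(x)|=|F_j(x)-F_j(x^{(j)})|\le c_2c_3(\delta_1+\cdots+\delta_j)\le dc_2c_3\delta_j.
$$
For $j>s$, we have $|F_j(x)|\le(1+c_2c_4)\eps\rho\le(1+c_2c_4)\delta_j$.
\end{proof}

In both Theorems 1.1 and 1.2, let $e_0,\ldots,e_n$ be the dual of the given basis in case (i), and the given basis itself in case (ii). We identify $k^{n+1}$ with the algebra $A=K\otimes_\Q k$ by means of $\bq\mapsto\sum q_ie_i$. Then $\Q^{n+1}$ becomes $K$, the $L_i$ become linear forms on $A$, and the assumption on the norm form says that $z$ is invertible in $A$. Let $W$ be the space of elements of $A$ with trace $0$. We fix a basis of $W$ and identify $W$ with $k^n$.

\begin{Lemma}
Let $1\le d\le n$ and $B\ge1$. There exist an open neighbourhood $\cV$ of $z$ in $A$ and a constant $C$ with the following property. Let $g\in\cV$. Let $w_1,\ldots,w_d$ be vectors of $W$ whose matrix has entries of absolute value at most $B$, and a minor of order $d$ of absolute value at least $1/B$. For $1\le j\le d$, let $D_j$ be a $\delta_j$-net. Then there exist $x_j\in D_j$ with $|x_j|\le1$, and distinct indices $i_1,\ldots,i_d$, such that
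$$
\bigl|L_{i_j}\bigl(g\exp(x_1w_1+\cdots+x_dw_d)\bigr)\bigr|\le C\delta_j,\qquad1\le j\le d.
$$
\end{Lemma}

\begin{proof}
The linear map $J:y\mapsto(L_i(zy))_{1\le i\le n}$ is an isomorphism from $W$ to $k^n$. Indeed, $J(y)=0$ means that $zy\in kz$. As $z$ is invertible, $y$ is then a scalar with trace $0$.

Hence the matrix of $x\mapsto J(\sum x_jw_j)$ has entries of absolute value at most $B'$, and a $d\times d$ submatrix $M$ with $|\det M|\ge1/B'$, where $B'$ depends only on $B$ and $J$. Let $F(x)$ consist of the numbers $L_i(g\exp(\sum x_jw_j))$, where $i$ runs through the rows selected in $M$. For small $\rho$, for $|g-z|\le1$ and for $|x|,|x'|\le\rho$, the exponential series gives
$$
|F(0)|\ll|g-z|,\qquad|F(x)-F(x')-M(x-x')|\ll(\rho+|g-z|)\,|x-x'|.
$$
Here the constants depend on $B$, but not on $g$ or on the $w_j$. We take the number $\eps$ attached to $d$ and $B'$ by Lemma 2.1. We then choose first $\rho$, and next $\cV$, so small that (2.1) holds, and we apply that lemma.
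\end{proof}

\subsection{The choice of a $p$-unit.}

From now on in this section, $k=\R$, so that $A\simeq\R^{r_1}\times\C^{r_2}$, and we use the Euclidean norm on $W$. Let $\cO$ be the ring of integers of $K$. The inclusion $K\subset\Q_p$ defines an unramified prime ideal $\gp$ of degree one. Thus $p\cO=\gp\ga$, where $\ga$ is prime to $\gp$ and has norm $p^n$.

Let $h$ be twice the class number of $K$. Let $\omega$ be a generator of $\ga^h$ in case (i), and of $\gp^h$ in case (ii), which is a square in $K$. Its real conjugates are positive, so we can write in $A$
$$
\omega=t\exp\vartheta,\qquad\vartheta\in W,\qquad
t=\begin{cases}p^{hn/(n+1)}&\hbox{in case (i),}\\ p^{h/(n+1)}&\hbox{in case (ii).}\end{cases} \eqno\hbox{(2.2)}
$$

Let $\Lambda_0$ be the group of those $y\in W$ for which $\exp y$ is a unit of $\cO$. It is discrete, because $\cO$ is discrete in $A$. It contains $(2\pi i\Z)^{r_2}$ and logarithms of all the totally positive units. By Dirichlet's unit theorem, it is therefore a lattice of full rank $n$ in $W$.

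No multiple $m\vartheta$ with $m\ge1$ lies in $\Lambda_0$. Otherwise, the quotient of $\omega^m$ by some unit would be a scalar of $A$ belonging to $K$, hence a rational number. This is impossible, since $\omega$ is divisible by some, but not all, of the prime ideals above $p$.

The next lemma is a known property of best approximations (see for instance \cite{CC}). We include its short proof. We denote by $\lambda_1(\Lambda)\le\cdots\le\lambda_n(\Lambda)$ the successive minima of a lattice $\Lambda$ in $W$.

\begin{Lemma}
For infinitely many positive integers $T$, there is a lattice $\Lambda$ in $W$, with $\det\Lambda=(\det\Lambda_0)/T$, each point of which is within distance $4\lambda_1(\Lambda)$ of $m\vartheta+\Lambda_0$ for some integer $m$ with $T\le m<2T$.
\end{Lemma}

\begin{proof}
Let $\Delta(m)$ be the distance from $m\vartheta$ to $\Lambda_0$. For $m\ge1$ these numbers are positive, and their infimum is $0$. Thus there are infinitely many $T$ such that $\Delta(T)\le\lambda_1(\Lambda_0)$ and $\Delta(T)<\Delta(m)$ for $1\le m<T$.

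For such a $T$, choose $\vartheta'$ in $T^{-1}\Lambda_0$ with $|\vartheta-\vartheta'|=\Delta(T)/T$, and put $\Lambda=\Lambda_0+\Z\vartheta'$. If $0<|m|\le T/2$, then the distance from $m\vartheta'$ to $\Lambda_0$ is at least
$$
\Delta(|m|)-\Delta(T)/2>\Delta(T)/2.
$$
It follows that $\vartheta'$ has order exactly $T$ modulo $\Lambda_0$, and that $\lambda_1(\Lambda)\ge\Delta(T)/2$. Lastly, each point of $\Lambda$ lies in $m\vartheta'+\Lambda_0$ for some $m$ with $T\le m<2T$, and $|m\vartheta-m\vartheta'|\le2\Delta(T)$.
\end{proof}

\subsection{Completion of the proof.}

Take $T$ and $\Lambda$ as in Lemma 2.3, and write $\lambda_j=\lambda_j(\Lambda)$. No constant below depends on $T$. Let $v_1,\ldots,v_n$ be independent vectors of $\Lambda$ with $|v_j|=\lambda_j$. By Minkowski's second theorem,
$$
\lambda_1\cdots\lambda_n\asymp\det\Lambda\asymp1/T. \eqno\hbox{(2.3)}
$$
Since $|\det(v_1,\ldots,v_n)|\ge\det\Lambda$, the unit vectors $w_j=v_j/\lambda_j$ satisfy the assumption of Lemma 2.2 with $d=n$ and with a number $B$ depending only on $n$. We fix, independently of $T$, a nonzero element $g$ of $K\cap\cV$ and a positive integer $a$ with $ag\cO\subset\sum\Z e_i$.

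We apply Lemma 2.2 with $D_j=\lambda_j\Z$ and $\delta_j=\lambda_j$. We get a point $v$ of $\Lambda$ with $|v|\le n$ and a permutation $(i_1,\ldots,i_n)$ such that $|L_{i_j}(g\exp v)|\ll\lambda_j$ for each $j$. By Lemma 2.3, there is a point $y=m\vartheta+y_0$, with $y_0\in\Lambda_0$ and $T\le m<2T$, such that $|y-v|\le4\lambda_1$. As $\lambda_1\le\lambda_j$, we still have
$$
|y|\ll1,\qquad|L_{i_j}(g\exp y)|\ll\lambda_j,\qquad1\le j\le n. \eqno\hbox{(2.4)}
$$
Let $u$ be the unit $\exp y_0$, and define $\bq\in\Z^{n+1}$ by
$$
\xi=\sum_{i=0}^nq_ie_i=agu\omega^m=at^mg\exp y.
$$
Since $y$ is bounded, we have $H\asymp t^m$, and so $\log H\asymp T$ for large $T$. From (2.3) and (2.4) we obtain
$$
\prod_{i=1}^n|L_i(\bq)|\ll{t^{mn}\over T}\ll{H^n\over\log H}\cdot
$$

It remains to check the $p$-adic inequality. In case (ii), we have $q_0+q_1\beta_1+\cdots+q_n\beta_n=\xi$, and (2.2) gives $|\xi|_p\ll p^{-hm}\asymp H^{-n-1}$.

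In case (i), we have $q_0=\Tr(\xi)$ and $q_i=\Tr(\beta_i\xi)$, whence
$$
q_0\beta_i-q_i=\sum_{\sig\ne{\rm id}}\bigl(\beta_i-\sig(\beta_i)\bigr)\sig(\xi), \eqno\hbox{(2.5)}
$$
where $\sig$ runs through the embeddings of $K$ in an algebraic closure of $\Q_p$. As $\gp$ has local degree one, each $\sig\ne{\rm id}$ corresponds to a prime divisor of $\ga$. At such a prime, $\omega$ and $p^h$ have the same valuation. Thus $|\sig(\xi)|_p\ll p^{-hm}\asymp H^{-1-1/n}$, again by (2.2). Since $T$ can be taken arbitrarily large, Theorem 1.1 follows.

\section{Proof of Theorem 1.2}

We keep the notation of Subsection 2.1, now with $k=\Q_p$. Let $d$ be the rank of the unit group of the ring of integers $\cO$ of $K$. Since $K$ is real, we have $1\le d\le n$. Let $U$ be the group of units congruent to $1$ modulo $p^2\cO$. Its elements have norm $1$. The $p$-adic logarithm is therefore a homomorphism from $U$ to $W$, and $\exp(\log u)=u$ for $u$ in $U$. In particular, $U$ is free of rank $d$. Let $s$ be the rank of the $\Z_p$-module generated by $\log U$, so that $1\le s\le d$. Leopoldt's conjecture for $K$ and $p$ is the statement that $s=d$. It is trivial if $d=1$, and it was proved by Brumer \cite{Br} for abelian extensions of $\Q$.

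For $u$ in $U$, let $\ell(u)\in\R^{d+1}$ be the vector of the numbers $\log|\sig(u)|$, with one embedding $\sig$ for each archimedean place, the identity coming first. Then $\ell(U)$ is a lattice in a hyperplane $E$. This hyperplane contains the vector
$$
w=(1,-1/n,\ldots,-1/n)\ \hbox{ in case (i)},\qquad w=(-n,1,\ldots,1)\ \hbox{ in case (ii)}.
$$
Let $\gam\ne0$ be a fixed element of $K$ with $\gam\cO\subset\sum\Z e_i$. Suppose that $u\in U$ satisfies
$$
\ell(u)=\tau w+O(1),\qquad\tau\ge0. \eqno\hbox{(3.1)}
$$
Then the integer vector $\bq$ given by $\sum q_ie_i=\gam u$ has height $H\asymp e^\tau$, and it satisfies the first inequality of the theorem. This is immediate in case (ii). In case (i), it follows from the identity (2.5), written for the $\alp_i$ and the complex embeddings of $K$.

It is thus enough to find, for every large $T$, a unit $u$ satisfying (3.1) with $\tau\ll T$, with $\tau\to+\infty$ as $T\to+\infty$, and with
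$$
\prod_{i=1}^n|L_i(\gam u)|_p\ll1/T. \eqno\hbox{(3.2)}
$$
We then take for $T$ a small constant multiple of $\log X$. Note that each factor in (3.2) is bounded. We work with the symmetric convex body
$$
{\mathcal C}_T=\{\tau w+y\ :\ |\tau|\le T,\ y\in E,\ y\perp w,\ |y|\le1\},
$$
whose volume in $E$ is proportional to $T$.

\subsection{The case $s=d$.}

Let $\mu_1,\ldots,\mu_d$ be the successive minima of ${\mathcal C}_T$ with respect to $\ell(U)$, and let $u_1,\ldots,u_d$ be independent elements of $U$ with $\ell(u_j)\in\mu_j{\mathcal C}_T$. By Minkowski's second theorem (see \cite{Ca}, Chapter VIII), we have $\mu_1\cdots\mu_d\asymp1/T$, and $u_1,\ldots,u_d$ generate a subgroup of index at most $d!$ in $U$.

Put $w_j=\log u_j$. The matrix of these vectors is the product of two matrices. The first is the matrix of the logarithms of a fixed basis of $U$, which has rank $d$ because $s=d$. The second has integer entries, and its determinant has $p$-adic absolute value at least $1/d!$. Hence $w_1,\ldots,w_d$ satisfy the assumption of Lemma 2.2 with a number $B$ independent of $T$.

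The set $D_j=\Z\cap[0,1/\mu_j]$ is a $p\mu_j$-net. This is clear if $\mu_j>1$. Otherwise, let $b\ge0$ be the integer with $p^b\le1/\mu_j<p^{b+1}$. Then $D_j$ meets every class modulo $p^b$, and $p^{-b}<p\mu_j$.

We fix a nonzero $g$ in $K\cap\cV$, and a positive integer $a$ such that $\gam=ag$ satisfies $\gam\cO\subset\sum\Z e_i$. As $\cV$ is open, the units congruent to $1$ modulo a suitable power of $p$ form a subgroup $U'$ of finite index in $U$ with $gU'\subset\cV$. These choices do not depend on $T$. Choose $u_0$ in $U'$ with $\ell(u_0)=2dTw+O(1)$, and apply Lemma 2.2 to the point $gu_0$. We get integers $x_j\in D_j$ such that the unit
$$
u=u_0u_1^{x_1}\cdots u_d^{x_d}
$$
satisfies $|L_{i_j}(\gam u)|_p\ll\mu_j$ for $d$ distinct indices $i_1,\ldots,i_d$. This gives (3.2). Moreover, each $\ell(u_j^{x_j})$ lies in ${\mathcal C}_T$, so that (3.1) holds with $dT\le\tau\le3dT$.

\subsection{The case $s<d$.}

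Here (b) fails, so (a) holds, and $s\le n-1$. We turn the failure of Leopoldt's conjecture to our advantage: it makes congruence subgroups of $U$ so large that the homogeneous method of \cite{dMT,DFH} is sufficient. By (a), we can choose $\gam$ with $L_1(\gam)=\cdots=L_{n-1}(\gam)=0$.

Let $Y$ be the $\Z_p$-module generated by $\log U$. The group $U_b$ of the units $u\in U$ with $\log u\in p^bY$ has index at most $p^{bs}$ in $U$. Let $b$ be the largest integer with $p^{bs}\le cT$, where $c>0$ is a small constant. By Minkowski's first theorem, there is $u\ne1$ in $U_b$ with $\ell(u)\in{\mathcal C}_T$. One of $u$, $u^{-1}$ satisfies (3.1) with $\tau\le T$, and we call it $u$. The groups $U_b$ decrease to $\{1\}$ and $\ell(U)$ is discrete, so $\tau$ tends to infinity with $T$. For $1\le i\le n-1$, we have
$$
|L_i(\gam u)|_p=|L_i(\gam(u-1))|_p\ll p^{-b}.
$$
The product in (3.2) is therefore $\ll p^{-b(n-1)}\le p^{-bs}\ll1/T$. This ends the proof of Theorem 1.2.

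\section{Proof of Theorem 1.3}

Write the first inequality as $R(\bq)\le CH^{-\kappa}$. Every nonzero $\bq$ in $\Z^{n+1}$ satisfies Liouville's inequality
$$
R(\bq)\gg H^{-\kappa}. \eqno\hbox{(4.1)}
$$
Indeed, the norm of $\xi=\sum q_ie_i$ is a nonzero rational number with bounded denominator, and it is $O(H^{n+1})$. Thus $|N_{K/\Q}(\xi)|\gg1$ and $|N_{K/\Q}(\xi)|_p\gg H^{-n-1}$. All the conjugates of $\xi$ are $O(H)$ in $\C$ and $O(1)$ $p$-adically, and (4.1) follows in the cases (ii). In the cases (i), we use in addition that the $n$ linear relations (2.5) have an invertible matrix, its determinant being a square root of the discriminant of the basis. Hence $R(\bq)$ is comparable to the largest absolute value of the $\sig(\xi)$ with $\sig\ne{\rm id}$.

By (4.1), the difference of two distinct solutions with $2^m\le H<2^{m+1}$ has height $\gg2^m$. So there are $O(1)$ solutions in this range. In the setting of Theorem 1.2, applying (4.1) to $\bq/\gcd(q_0,\ldots,q_n)$ also shows that this greatest common divisor is bounded.

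Choose the coefficients of $L_1,\ldots,L_n$ independently and uniformly in a fixed, arbitrarily large, ball of $k$ centred at $0$. For a solution $\bq$, put $Y_i=|L_i(\bq)|/H$ if $k=\R$, and $Y_i=|L_i(\bq)|_p$ if $k=\Q_p$. These random variables are independent, and the event $Y_i\le y$ has probability $O(y)$, uniformly in $\bq$. Fix $\nu<1$ with $\nu(1+\eta)>1$. Then $(Y_1\cdots Y_n)^{-\nu}$ has bounded expectation. If $2^m\le H<2^{m+1}$, Markov's inequality shows that the event $Y_1\cdots Y_n<(\log H)^{-1-\eta}$ has probability $O(m^{-\nu(1+\eta)})$. The sum of these probabilities converges, and the Borel--Cantelli lemma applies.

\section{Proof of Theorem 1.4}

We use a Cantor construction of the kind introduced by Peres and Schlag \cite{PS}, and developed for Littlewood-type problems by Bugeaud and Moshchevitin \cite{BuMo} and by Badziahin and Velani \cite{BV}. In our situation, pairs $(q,r)$ of unbounded height interfere at any given scale with the choice of the free coordinate. We deal with this by letting the proportion of discarded cells tend slowly to $0$.

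Let $\Omega=[0,1]$ if $k=\R$, and $\Omega=\Z_p$ if $k=\Q_p$. For $m\ge16$, put
$$
l(m)=\Bigl\lceil\Bigl(1+{1\over2\log\log m}\Bigr){\log m\over\log p}\Bigr\rceil.
$$
This is a nondecreasing function of $m$.

\begin{Lemma}
For $m\ge16$ and $0\le j\le3m$, let $S_{m,j}$ be a subset of $k$ in which distinct points are at distance at least $p^{-j-2}$. If $m_0$ is large enough in terms of $p$, then the set ${\mathcal E}$ of the $x\in\Omega$ such that
$$
|x-y|\ge p^{-j-l(m)}\quad\hbox{for all }m\ge m_0,\ 0\le j\le3m,\ y\in S_{m,j},
$$
has Hausdorff dimension $1$.
\end{Lemma}

\begin{proof}
The cells of generation $s$ are the $p^s$ intervals $[ap^{-s},(a+1)p^{-s}]$ of $[0,1]$, or the $p^s$ classes modulo $p^s$ in $\Z_p$. For $m\ge m_0$ and $0\le j\le3m$, we forbid every cell of generation $j+l(m)$ containing a point at distance less than $p^{-j-l(m)}$ from $S_{m,j}$. By the separation assumption, a cell of generation $j$ contains at most $C_1=C_1(p)$ cells forbidden by the pair $(m,j)$.

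Suppose that $\dim{\mathcal E}<\nu<1$, and let $\eta\in(0,1)$ be small. We can cover ${\mathcal E}$ by sets $V_i$ of diameter at most $p^{-s_i}$, where the $s_i$ are positive integers with $\sum p^{-\nu s_i}<\eta/3$. We also forbid the cells of generation $s_i$ which meet $V_i$. There are at most three of them for each $i$, so this adds at most $\eta p^{\nu s}$ forbidden cells of generation $s$.

Let $N_s$ be the number of cells of generation $s$ which are not contained in any forbidden cell. We have $N_0=1$. Put $\eps_s=(\log(s+9))^{-2}$. We prove by induction that
$$
N_s\ge p(1-\eps_s)N_{s-1},\qquad s\ge1. \eqno\hbox{(5.1)}
$$
Set
$$
G(l)=\prod_{i=1}^l(1-\eps_i)^{-1}=\exp\Bigl(O\Bigl({l\over(\log(l+9))^2}\Bigr)\Bigr).
$$
Since $(\eps_i)$ decreases, the inequalities (5.1) for the indices less than $s$ give
$$
N_{s-l}\le pN_{s-1}\,p^{-l}G(l),\qquad1\le l\le s.
$$
Counting the cells lost at generation $s$, we find that
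\begin{align*}
pN_{s-1}-N_s&\le C_1\sum_mN_{s-l(m)}+\eta p^{\nu s}N_0\\
&\le pN_{s-1}\Bigl(C_1\sum_mp^{-l(m)}G(l(m))+\eta p^{-(1-\nu)s}G(s)\Bigr),
\end{align*}
where $m$ runs through the integers $m\ge m_0$ with $0\le s-l(m)\le3m$. If $m_0$ is large, these integers satisfy $m\ge s/4$ and
$$
p^{-l(m)}G(l(m))\le m^{-1-1/(2\log\log m)+O(1/(\log\log m)^2)}\le{1\over m(\log m)^4}\cdot
$$
The first term in the parenthesis is thus $O\bigl((\log\max\{m_0,s/4\})^{-3}\bigr)$. It is at most $\eps_s/2$, for every $s$, once $m_0$ is large in terms of $p$. As $G(s)=p^{o(s)}$, the second term is at most $\eps_s/2$, for every $s$, once $\eta$ is small in terms of $p$ and $\nu$. This proves (5.1).

Hence all the $N_s$ are positive. By K\"onig's lemma, there is a nested sequence of cells, one in each generation, none of which is forbidden. Their common point lies in ${\mathcal E}$ and in no $V_i$, a contradiction.
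\end{proof}

Write $\Pi(q,r)=H|q\alp-r||q\beta-r|_p$. We first consider coprime pairs $(q,r)$. In each of the two cases below we set aside some pairs for which $\Pi(q,r)\gg1$, and we attach a weight $\phi(q,r)$ to the remaining ones. We then let $S_{m,j}$ be the set of the fractions $r/q$ coming from the remaining pairs with
$$
p^m\le H<p^{m+1},\qquad\phi(q,r)\le p^j.
$$
For two distinct elements $r/q$ and $r'/q'$ of $S_{m,j}$, we shall use the nonzero integer
$$
D=qr'-q'r=q'(qx-r)-q(q'x-r'),\qquad x=\alp\hbox{ or }\beta.
$$

\subsection{The case where $\beta$ is given.}

We take $k=\R$ and $\alp\in[0,1]$, and we put $\phi(q,r)=H^2|q\beta-r|_p$. If $|r|>2|q|$, then $|q\alp-r|\ge H/2$, so that $\Pi(q,r)\gg1$. For the remaining pairs, we have $|q|\ge H/2$ and
$$
\Pi(q,r)\ge\tfrac12\,\phi(q,r)\,|\alp-r/q|. \eqno\hbox{(5.2)}
$$
Here $|D|_p\le p^{j-2m}$, hence $|D|\ge p^{2m-j}$ and $|r/q-r'/q'|\ge p^{-j-2}$.

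\subsection{The case where $\alp$ is given.}

We take $k=\Q_p$ and $\beta\in\Z_p$, and we put $\phi(q,r)=H|q\alp-r|$. If $p$ divides $q$, then $|q\beta-r|_p=1$, so that $\Pi(q,r)\gg1$. For the remaining pairs, we have
$$
\Pi(q,r)=\phi(q,r)\,|\beta-r/q|_p. \eqno\hbox{(5.3)}
$$
Here $|D|\le2p^{j+1}$, hence $|r/q-r'/q'|_p=|D|_p\ge p^{-j-2}$.

\subsection{Completion of the proof.}

In both cases the sets $S_{m,j}$ depend only on the given number, and Lemma 5.1 applies to them. We take for the free coordinate any irrational point of ${\mathcal E}$. These points form a set of dimension $1$.

Consider one of the remaining coprime pairs, with $p^m\le H<p^{m+1}$ and $m$ large. Since the given number is badly approximable, we have $1\ll\phi(q,r)\ll H^2$. The least integer $j\ge0$ with $\phi(q,r)\le p^j$ therefore satisfies $j\le3m$ and $\phi(q,r)\gg p^j$. By (5.2) or (5.3), and the definition of ${\mathcal E}$, we get
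$$
\Pi(q,r)\gg p^{-l(m)}\gg m^{-1-1/(2\log\log m)}. \eqno\hbox{(5.4)}
$$
For the finitely many coprime pairs of small height, $\Pi(q,r)$ is positive, because $\alp$ and $\beta$ are irrational. Furthermore, $\Pi(aq,ar)=a^2|a|_p\,\Pi(q,r)\ge\Pi(q,r)$ for every positive integer $a$. As $l$ is nondecreasing, (5.4) holds for all pairs of large height, coprime or not. Since $m\asymp\log H$, this implies (1.4).

\begin{thebibliography}{99}

\bibitem{Ba} L. Babai, {\it On Lov\'asz' lattice reduction and the nearest lattice point problem}, Combinatorica 6 (1986), 1--13.

\bibitem{BaBu} D. Badziahin and Y. Bugeaud, {\it Multiplicative $p$-adic approximation}, Michigan Math. J. 71 (2022), 121--143.

\bibitem{BV} D. Badziahin and S. Velani, {\it Multiplicatively badly approximable numbers and generalised Cantor sets}, Adv. Math. 228 (2011), 2766--2796.

\bibitem{Br} A. Brumer, {\it On the units of algebraic number fields}, Mathematika 14 (1967), 121--124.

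\bibitem{BdM1} Y. Bugeaud and B. de Mathan, {\it Simultaneous multiplicative rational approximation to a real and a $p$-adic numbers}, arXiv preprint, July 2025.

\bibitem{BdM2} Y. Bugeaud and B. de Mathan, {\it Refinements of Peck's theorem on simultaneous approximation to algebraic numbers}, arXiv:2609.29360.

\bibitem{BuMo} Y. Bugeaud and N. Moshchevitin, {\it Badly approximable numbers and Littlewood-type problems}, Math. Proc. Cambridge Philos. Soc. 150 (2011), 215--226.

\bibitem{Ca} J. W. S. Cassels, {\it An Introduction to the Geometry of Numbers}, Springer, 1959.

\bibitem{CC} Y. Cheung and N. Chevallier, {\it Hausdorff dimension of singular vectors}, Duke Math. J. 165 (2016), 2273--2329.

\bibitem{Da} H. Davenport, {\it Note on a result of Siegel}, Acta Arith. 2 (1937), 262--265.

\bibitem{DFH} K. Dhanda, J. Flynn and A. Haynes, {\it A geometric proof of Peck's theorem}, arXiv:2609.29469.

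\bibitem{EK} M. Einsiedler and D. Kleinbock, {\it Measure rigidity and $p$-adic Littlewood-type problems}, Compositio Math. 143 (2007), 689--702.

\bibitem{dMT} B. de Mathan et O. Teuli\'e, {\it Probl\`emes diophantiens simultan\'es}, Monatsh. Math. 143 (2004), 229--245.

\bibitem{Pe} L. G. Peck, {\it Simultaneous rational approximations to algebraic numbers}, Bull. Amer. Math. Soc. 67 (1961), 197--201.

\bibitem{PS} Y. Peres and W. Schlag, {\it Two Erd\H{o}s problems on lacunary sequences: chromatic number and Diophantine approximation}, Bull. London Math. Soc. 42 (2010), 295--300.

\bibitem{Teu} O. Teuli\'e, {\it Approximations simultan\'ees de nombres alg\'ebriques de $\Q_p$ par des rationnels}, Monatsh. Math. 137 (2002), 313--324.

\end{thebibliography}

\end{document}
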